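# Finite charges and rigidity of the transverse section of static Lovelock-AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static asymptotically locally AdS black holes with a compact transverse section are studied in Lovelock gravity, in any dimension $d$, at any order, and for any degeneracy $k$ of the vacuum. For generic couplings, necessary and sufficient conditions are obtained for the charge and the action to be finite in the Kounterterm scheme. For arbitrary couplings and a free mass parameter, finiteness is shown to force constant curvature if $k=1$, if $k=2$ and $d\geq6$ with $d\neq7$, and for every $k$ once $d\geq Ck^{12}$. Finite black holes with nonconstant curvature are exhibited in $d=3k\pm1$. Finally, a covariant boundary term is given in closed form that removes all the constraints.

## I. Introduction

Holography on a curved background calls for asymptotically locally AdS (ALAdS) spaces whose boundary is not conformally flat. The simplest ones are static black holes with a transverse section $\Sigma$ of nonconstant curvature. In Lovelock gravity, their field equations and thermodynamics were studied in [2–6].

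Aros and Estrada [1] asked when these solutions have finite charge and action in the Kounterterm regularization [7,8]. They treated quadratic and cubic theories, in terms of certain curvature integrals $c(p)$ of $\Sigma$. On a nondegenerate vacuum they found the constraints $c(1)^2=c(0)c(2)$ and $c(1)^3=c(0)^2c(3)$, and anticipated similar ones at higher orders. On a doubly degenerate vacuum they proposed a new finite family with $c(1)^2\neq c(0)c(2)$. They left open whether any manifold of nonconstant curvature satisfies the constraints, and whether another regularization avoids them.

Related results are known for nondegenerate vacua. In Einstein gravity, Kounterterms agree with holographic renormalization only for conformally flat boundaries [9]. The missing terms have been constructed for Einstein-Gauss-Bonnet gravity up to $d=7$ [10], and in bulk-covariant form for Einstein gravity in $d=8$ and $d=10$ [11,12].

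The next sections treat all orders and all degeneracies. Section II derives the constraints, Sections III and IV study which manifolds satisfy them, and Section V removes them.

### A. Gravity

Let $n=d-2\geq3$ and $N=\lfloor n/2\rfloor$, and set the effective AdS radius to one. The Lagrangian is $\sum_p\alpha_pL_p$, with

$$
L_p(R)=2^{-p}\,\delta^{\mu_1\dots\mu_{2p}}_{\nu_1\dots\nu_{2p}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2p-1}\nu_{2p}}{}_{\mu_{2p-1}\mu_{2p}} .
$$

The couplings are collected in two polynomials,

$$
\mathcal L(y)=\sum_p\frac{n!\,\alpha_p}{(d-2p)!}(y-1)^p,\qquad
\Upsilon(y)=d\,\mathcal L+2(1-y)\mathcal L'=\sum_{j=k}^{q}u_jy^j . \tag{1}
$$

Here $u_ku_q\neq0$, the order of the theory is $q\leq(d-1)/2$, and $k\geq1$ is the degeneracy of the vacuum. The Chern-Simons case $d=2k+1$ has no constraints [1]. It is therefore assumed throughout that

$$\kappa=d-2k-1>0 .$$

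### B. Transverse sections of nonconstant curvature

Let $(\Sigma,\hat g)$ be a closed connected Riemannian $n$-manifold of volume $V$, and consider

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\hat g,\qquad f=r^2+\varphi(r). \tag{2}
$$

A solution is called ALAdS if $f/r^2\to1$.

For a curvature tensor in $m$ dimensions, let $\ell_p=\frac{(m-2p)!}{m!}L_p$. If $\delta$ denotes the tensor of unit constant curvature, contraction of Kronecker symbols gives

$$
\ell_p(R+\zeta\delta)=\sum_i\binom pi\zeta^{p-i}\ell_i(R). \tag{3}
$$

Let $b_p=c(p)/c(0)$ be the average of $\ell_p(\hat R)$ over $\Sigma$, with $b_p=0$ for $p>N$. Brackets denote the linear substitution $\langle b^p\rangle=b_p$ on polynomials in a formal variable $b$. Define

$$
z=r^{-2},\qquad y=z(b-\varphi),\qquad A_j(\varphi)=\langle(b-\varphi)^j\rangle,\qquad P=r^{d-1}\langle\Upsilon(y)\rangle .
$$

Two local versions of $P$ are needed. At a point $x$, $P^x$ is obtained by replacing $b_p$ with $\ell_p(\hat R(x))$. For a unit tangent vector $e$, $P^e$ is obtained by replacing $b_p$ with $b_p^e=\ell_p(\hat R|_{e^\perp})$, where $b^e_p=b_p$ if $2p\geq n$. The field equations are (see [4] and Appendix A)

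$$
\frac{dP^x}{dr}=0,\qquad \frac{d^2P^e}{dr^2}=0\qquad\text{for all }x,e. \tag{4}
$$

The average of the first equation integrates to

$$
P=\sum_{j=k}^q u_j\,r^{d-1-2j}A_j(\varphi)=\mu . \tag{5}
$$

### C. Horizon, charge and action

In even dimensions, the regularization adds the Euler density to the Lagrangian, with the coupling that makes $\mathcal L'(0)=0$. This leaves $\Upsilon$ unchanged. In odd dimensions it adds a boundary term with a coupling $\lambda$. Set $\lambda=0$ for even $d$.

Appendix B shows that the Noether charge of $\partial_t$ and the Euclidean action, at cutoff $r$, are

$$
Q=Vf'r^n\langle\Pi(y)\rangle+Q_0,\qquad I=\beta Q-S, \tag{6}
$$

$$
Q_0=\lambda V(2\varphi-r\varphi')\int_0^1tA_N(t^2\varphi)\,dt . \tag{7}
$$

The action refers to a black hole whose horizon $r_+$ is a simple zero of $f$, with $\beta=4\pi/f'(r_+)$ and $S=4\pi Vr_+^n\langle\mathcal L'\rangle|_{r_+}$. Thus the action is finite exactly when the charge is.

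The polynomial $\Pi=\sum_{j\leq N}\pi_jy^j$ is fixed by

$$
\pi_0=0,\qquad u_j-2\pi_j=\frac{d-2j}{j}\,\pi_{j-1}\quad(1\leq j\leq N). \tag{8}
$$

In particular, $\pi_j=0$ for $j<k$ and $\pi_k=u_k/2$. For odd $d$ one also has

$$
\pi_N=(N+1)u_{N+1}+\lambda . \tag{9}
$$

## II. Finiteness at any order

Equation (5) cannot be solved by radicals in general, but its explicit solution is not needed.

**Theorem 1.** *On any ALAdS solution, $\varphi$ tends to a real root $\gamma$ of $A_k$. Let $w_j=A_j(\gamma)$.*

*(a) If $w_j=0$ for all $k<j\leq N$, the charge converges to*

$$
E=V\mu\quad(d\text{ even}),\qquad E=V\mu+V\pi_N\int_0^\gamma A_N(\varphi)\,d\varphi\quad(d\text{ odd}). \tag{10}
$$

*(b) Otherwise, let $J>k$ be the first index with $w_J\neq0$. Then*

$$
Q=-V\,\frac{d-2J}{J}\,\pi_{J-1}w_J\,r^{d-1-2J}+o(r^{d-1-2J}). \tag{11}
$$

*Proof.* Put $\nu=(d-1)/2>k$, so that (5) reads $\langle\Upsilon\rangle=\mu z^\nu$. The function $\varphi$ is algebraic, so it has a Puiseux expansion at infinity.

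Suppose that $\varphi$ is unbounded. Since $z\varphi\to0$, one has $\langle\Upsilon\rangle=u_k(-z\varphi)^k(1+o(1))$. This gives $\varphi^k=O(z^{\nu-k})$, a contradiction. Hence $\varphi\to\gamma$ and $r\varphi'\to0$, and (5) gives $A_k(\gamma)=0$. It follows that

$$
f'r^n=2z^{-\nu}(1+o(1)),\qquad Q_0\to\lambda V\int_0^\gamma A_N . \tag{12}
$$

In case (a), set $J=N+1$. Let $k-s$ be the largest index below $k$ with $w_{k-s}\neq0$, which exists because $w_0=1$. Define

$$\Theta=\binom ks w_{k-s}\,z^k(\gamma-\varphi)^s .$$

For $k\leq j\leq N+1$, consider the expansion

$$\langle y^j\rangle=z^j\sum_p\binom jp w_p(\gamma-\varphi)^{j-p}.$$

Only the indices $p\leq k-s$ and $p\geq J$ contribute. Terms of the first kind are $o(\Theta)$ unless $(j,p)=(k,k-s)$. Terms of the second kind are $o(z^J)$ unless $j=p=J$. So every polynomial $F=\sum_{j=k}^{N+1}F_jy^j$ satisfies

$$
\langle F\rangle=F_k\Theta+F_Jw_Jz^J+o(\Theta)+o(z^J).
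$$

The choice $F=\Upsilon$ shows that $\Theta=O(z^J)+O(z^\nu)$. The choice $F=\Upsilon-2\Pi$ has $F_k=0$, and therefore

$$
2\langle\Pi\rangle=\mu z^\nu-(u_J-2\pi_J)w_Jz^J+o(z^J)+o(z^\nu). \tag{13}
$$

In case (b) one has $J<\nu$, and (8), (12) and (13) give (11).

In case (a) with $d$ even, $J>\nu$ and $Q\to V\mu$. With $d$ odd, $J=\nu$ and $\pi_J=0$. Since $A_{N+1}(0)=0$ and $A_{N+1}'=-(N+1)A_N$, one has $w_J=-(N+1)\int_0^\gamma A_N$. Equations (9), (12) and (13) then give (10). ∎

Call the couplings *nonresonant* if $\pi_j\neq0$ for $k<j<N$. By (8), this holds for $\Upsilon=u_ky^k$. It therefore holds outside finitely many hyperplanes in the space of the $u_j$. For such couplings, Theorem 1 says that

$$
\boxed{\ Q\text{ and }I\text{ are finite}\iff\sum_{p=0}^j\binom jp(-\gamma)^{j-p}c(p)=0\quad\text{for all }k\leq j\leq N.\ } \tag{14}
$$

For arbitrary couplings these conditions remain sufficient. If $k<N$, the conditions $w_k=w_{k+1}=0$ also remain necessary, because $\pi_k\neq0$.

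For $k=1$ one has $\gamma=b_1$, and (14) becomes

$$c(p)\,c(0)^{p-1}=c(1)^p,\qquad 2\leq p\leq N .$$

This proves the pattern anticipated in [1], with one correction: the number of constraints is set by $d$ and not by $q$. In particular, General Relativity is constrained for $d\geq6$, in agreement with [9].

The case $k=2$ provides a check. With $\gamma=b_1-\eta$ and $\eta^2=b_1^2-b_2$, the condition $w_3=0$ reads $b_3=2\eta^3+3b_1b_2-2b_1^3$. This is the first constraint found in [1] for $d=11$.

## III. Geometry of the transverse section

So far the $c(p)$ have been treated as independent numbers. They must, however, come from a manifold that solves (4).

The section $\Sigma$ will be called *admissible* if the mass parameter is free. Precisely, (4) must have solutions $f(r,\mu)$ that obey (5) and are continuous on a nonempty open set of pairs $(r,\mu)$.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let the couplings be arbitrary, let $\Sigma$ be admissible, and assume one of the following:*

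1. *$k=1$ and $d\geq5$;*
2. *$k=2$, $d\geq6$ and $d\neq7$;*
3. *$k\in\{3,4\}$ and $d\geq67$;*
4. *$d\geq Ck^{12}$.*

*Then an ALAdS solution with section $\Sigma$ has finite charge if and only if $\Sigma$ has constant curvature.*

If $\Sigma$ has constant curvature, then $A_j=(b_1-\varphi)^j$ for $j\leq N$, and Theorem 1(a) applies. The rest of this section proves the converse.

### A. The angular equations

For generic couplings, the Lovelock tensors of $\Sigma$ are multiples of the metric [4]. Degenerate vacua are not generic, so a separate argument is required.

**Lemma.** *Let $\Sigma$ be admissible and fix $e$. If $p\leq k$ is the first index with $b^e_p\neq b_p$, then $\kappa p=k$.*

*Proof.* The graphs of the solutions fill an open set of the $(r,\varphi)$ plane. Wherever $P_\varphi\neq0$, the derivative along them is $\mathcal D=\partial_r-(P_r/P_\varphi)\partial_\varphi$. By (4) and (5), the rational function $\mathcal D^2(P^e-P)$ vanishes on an open set, and hence identically.

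At fixed $\varphi$,

$$P=u_kr^\kappa A_k+O(r^{\kappa-2}),\qquad P^e-P=u_kr^\kappa\Delta+O(r^{\kappa-2}),$$

where $\Delta(\varphi)$ is a polynomial of degree exactly $k-p$. The coefficient of $r^{\kappa-2}$ in $\mathcal D^2(P^e-P)$ gives

$$
(\mathcal T-1)\mathcal T\Delta=0,\qquad \mathcal T=\kappa\Big(1-\frac{A_k}{A_k'}\,\partial_\varphi\Big). \tag{15}
$$

At large $\varphi$, $\mathcal T$ multiplies the coefficient of $\varphi^{k-p}$ by $\kappa p/k$. This number is nonzero, so it equals one. ∎

One has $L_1(\hat R|_{e^\perp})=\widehat{\mathrm{Scal}}-2\widehat{\mathrm{Ric}}(e,e)$. The lemma thus shows that $\Sigma$ is Einstein whenever $d\neq3k+1$. In that case $\hat R=W+b_1\delta$, where $W$ is the Weyl tensor. For $n\geq4$, Eq. (3) then gives

$$
A_2(\gamma)=(b_1-\gamma)^2+\frac{(n-4)!}{n!\,V}\int_\Sigma|W|^2 . \tag{16}
$$

The positivity expressed by (16) is well known [2,13].

### B. Einstein-like solutions

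Let $k=1$ and $d\geq5$, so that $\Sigma$ is Einstein. For $d=5$ this already means constant curvature. For $d\geq6$, finiteness requires $w_2=0$, and (16) gives $W=0$. This proves case 1.

### C. Second order degenerate solutions

Let $k=2$ and $d\neq7$. Then $\Sigma$ is Einstein and $A_2(\gamma)=0$, so $W=0$. This proves case 2, without using finiteness.

In $d=7$, the same argument applies if $\Sigma$ is Einstein. If it is not, put $\xi=\varphi-b_1$ and $m=b_2-b_1^2$. Then $\Delta=\Delta_1\xi+\Delta_0$ with $\Delta_1\neq0$ for some $e$, and $\mathcal T=2-(\xi+m/\xi)\partial_\xi$. The coefficient of $\xi^{-3}$ in (15) is $-\Delta_1m^2$, so $m=0$.

Consequently, *the family with $k=2$ and $c(1)^2\neq c(0)c(2)$ proposed in [1] is not realized by any admissible Riemannian section*. For $q=2$ this agrees with [3].

### D. Higher order degenerate solutions

Let $k\geq3$ and $d>3k+1$. The lemma now gives $b_2^e=b_2$ as well. Since

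$$L_2(W|_{e^\perp})=|W|^2-4W_{eabc}W_{eabc}\qquad(\text{no sum over }e),$$

Eq. (3) yields the Dotti-Gleiser condition [2],

$$
W_{iabc}W_{jabc}=\frac{|W|^2}{n}\,\delta_{ij}. \tag{17}
$$

Higher Lovelock scalars of an Einstein manifold have no definite sign in general. The main step is that (17) restores a sign in high dimensions.

**Proposition.** *There is an absolute constant $C_0$ with the following property. If $W\neq0$ is a Weyl tensor on Euclidean $\mathbb R^n$ that obeys (17), and $n\geq C_0j^{12}$, then*

$$
\mathcal P_{2j}(\zeta)=\sum_{p=0}^{2j}\binom{2j}{p}\zeta^{2j-p}L_p(W)>0\qquad\text{for all real }\zeta .
$$

*For $j=2$ it suffices that $n\geq65$.*

The proof is given in Appendix C. To apply it, insert $(n-2p)!=\int_0^\infty t^{n-2p}e^{-t}dt$ into (3). For $4j\leq n$ this gives, at each point of $\Sigma$,

$$
\ell_{2j}(\hat R-\gamma\delta)=\frac1{n!}\int_0^\infty t^{n-4j}e^{-t}\,\mathcal P_{2j}\big((b_1-\gamma)t^2\big)\,dt .
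$$

The right side is nonnegative, and it is positive wherever $W\neq0$. Hence $w_{2j}=0$ forces $W\equiv0$.

Finiteness requires $w_k=w_{k+1}=0$. Taking $2j$ to be the even one of these two indices proves cases 3 and 4, and completes the proof of Theorem 2. ∎

For even $k$ only $w_k=0$ was used. In those cases, an admissible section of nonconstant curvature supports no ALAdS solution on that vacuum at all.

## IV. Finite solutions with nonconstant curvature

Some restriction on the dimension is necessary in Theorem 2. Two families show this, both in the theory $\Upsilon=uy^k$ with $u>0$ and $\mu>0$.

### A. Dimension $3k-1$

Let $k\geq3$, and let $\Sigma$ be the product of $k-1$ unit three-spheres. Products of equal spheres are known to be allowed sections [5]. Indeed, $\Sigma$ is homogeneous and its full isotropy group acts irreducibly, so $P^x=P^e=P$ and (4) reduces to (5).

Each three-dimensional factor contributes at most one curvature to $L_p$. Therefore

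$$
b_p=6^p\,p!\binom{k-1}{p}\frac{(n-2p)!}{n!}\qquad(p\leq N),
$$

which is positive for $p<k$ and zero for $p\geq k$.

Equation (5) is $uA_k(\varphi)=\mu r^{2-k}$. It has a unique negative solution $\varphi(r)$, which increases from $-\infty$ to $0$. Thus $f$ has exactly one zero, and this zero is simple. Moreover $\gamma=0$, so $w_j=b_j=0$ for $j\geq k$.

By Theorem 1, the action is finite and $E=V\mu$. These black holes have $c(1)^2<c(0)c(2)$ by (16). Finite solutions with $c(1)^2\neq c(0)c(2)$ therefore do exist, but they begin at $k=3$.

### B. Dimension $3k+1$

Let $k\geq2$ and $\Sigma=S^3_B\times T^{3k-4}$. Here the torus is flat and $S^3_B$ is a Berger sphere of zero scalar curvature.

All terms of (4) that are quadratic or higher in $\hat R$ vanish, because they antisymmetrize at least four indices of $S^3_B$. Hence $\ell_p(\hat R)=0$ for $p\geq1$, and $b_p^e=0$ for $p\geq2$. For

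$$
f=r^2-\frac{r_+^3}{r},\qquad \mu=u\,r_+^{3k},
$$

one finds $P^x=\mu$ and $P^e=\mu+ku\,b_1^e\,r_+^{3k-3}\,r$. Both equations (4) hold.

Again the action is finite and $E=V\mu$. This section is not Einstein, although all its $c(p)$ equal those of a flat torus of the same volume.

The member with $k=2$ shows that $d=7$ is a true exception in Theorem 2. It does not appear in the list of [3]; it arises because the coefficient of the Einstein tensor of $\Sigma$ in the angular equation vanishes identically. The dimension $3k+1$ is also known to be special for perturbations of pure Lovelock black holes [15].

## V. A regularization without constraints

Let $h$, $\tilde R$ and $K^a{}_b$ be the metric, the intrinsic curvature and the extrinsic curvature of the cutoff surface. For $1\leq p\leq N$, define

$$
(\mathcal R_p)^a{}_b=\frac{(n-2p)!}{2p\,n!}\Big[L_p(\tilde R)\,\delta^a_b-2^{-p}\delta^{a\,a_1\dots a_{2p}}_{b\,b_1\dots b_{2p}}\tilde R^{b_1b_2}{}_{a_1a_2}\cdots\tilde R^{b_{2p-1}b_{2p}}{}_{a_{2p-1}a_{2p}}\Big],
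$$

$$
g_p(y)=\frac1{p!}\Big[\frac{\Pi(y)}{\Upsilon(y)}\,\Upsilon^{(p)}(y)-\Pi^{(p)}(y)\Big].
$$

The ratio $\Pi/\Upsilon$ is analytic at $y=0$, where it equals $1/2$. The functions $g_p$ are thus analytic there, and they depend only on $d$ and the couplings.

**Theorem 3.** *Add to the regularized Euclidean action the term $\int\sqrt h\,B'$, with*

$$
B'=2\sum_{p=1}^N\operatorname{tr}\Big[\mathcal R_p\,\big((\operatorname{tr}K)\mathbb 1-nK\big)\,g_p(\mathbb 1-K^2)\Big]. \tag{18}
$$

*Then every ALAdS solution (2) has finite charge, for all couplings and with no constraint on the $c(p)$. Its value, and the action of a black hole, are*

$$
E=V\mu+\lambda V\int_0^\gamma A_N,\qquad I=\beta E-S. \tag{19}
$$

*The same holds if $g_p$ is replaced by its Taylor polynomial of degree $N+1-p$. In that case $B'$ is a polynomial in $K$ and $\tilde R$.*

*Proof.* The eigenvalues of $K$ are $f'/(2\sqrt f)$ along $t$ and $\sqrt f/r$ along $\Sigma$. The tensor $\mathcal R_p$ has components only along $\Sigma$, and its trace is $z^p\ell_p(\hat R)$. On those directions,

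$$(\operatorname{tr}K)\mathbb 1-nK=\frac{f'}{2\sqrt f},\qquad \mathbb 1-K^2=-z\varphi .$$

Taylor's formula gives $\langle F(y)\rangle=\sum_pb_pz^pF^{(p)}(-z\varphi)/p!$ for any polynomial $F$. Since $g_0=0$,

$$
\int_\Sigma\sqrt h\,B'=Vf'r^n\Big[\frac{\Pi}{\Upsilon}(-z\varphi)\,\langle\Upsilon\rangle-\langle\Pi\rangle\Big].
$$

This quantity is added to both $Q$ and $I/\beta$. By (5) and (6), the new charge is

$$V\mu\,\frac{f'}{r}\,\frac{\Pi}{\Upsilon}(-z\varphi)+Q_0,$$

which tends to the value in (19). Truncating the $g_p$ changes it by $O(r^{d-1}z^{N+2})$, which tends to zero. ∎

At fixed $\gamma$, these quantities obey the first law known from [5,6]. To see this, regard $G=r^d\langle\mathcal L\rangle$ and $P$ as functions of $(r,f)$. Then $P=G_r$, $S=-4\pi VG_f(r_+,0)$ and $f'=-P_r/P_f$. Hence $dS/\beta=VP_r\,dr_+=dE$.

## VI. Discussion

The results can be summarized according to the degeneracy of the vacuum.

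- For every $k$ and nonresonant couplings, Eq. (14) is the complete set of finiteness conditions.
- For $k=1$, no admissible section of nonconstant curvature has finite Kounterterm charge.
- For $k=2$, such sections occur in $d=7$ and in no other dimension above five.
- For $k\geq3$, they occur in only finitely many dimensions. The largest of these lies between $3k+1$ and $Ck^{12}$, and is at most $66$ for $k=3,4$.
- All the constraints belong to the regularization, since the term (18) removes them.

Some questions remain. The exponent $12$ is not claimed to be optimal, and the intermediate dimensions for $k\geq3$ have not been classified. For resonant couplings in those dimensions, the necessary and the sufficient conditions of Theorem 1 need not coincide. Theorem 2 does not cover solutions that exist only at isolated values of $\mu$. Finally, Theorem 3 concerns the static solutions (2), and it makes no claim about general ALAdS metrics or variations of the boundary metric.

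## Appendix A: Lovelock equations on the static ansatz

The curvature of (2) is $x_0=-f''/2$ on the $(t,r)$ plane, $x_1=-f'/(2r)$ on the mixed planes, and $(\hat R-f\delta)/r^2$ along $\Sigma$. Put $x_2=(b-f)/r^2$ and $a=d-2p$, and let brackets refer for the moment to a point of $\Sigma$. Sorting the terms of $L_p$ by the positions of the indices $t$ and $r$ gives

$$
L_p=\frac{n!}{a!}\Big\langle a(a-1)x_2^p+4ap\,x_1x_2^{p-1}+2p\,x_0x_2^{p-1}+4p(p-1)x_1^2x_2^{p-2}\Big\rangle
=\frac{n!}{a!\,r^n}\frac{d^2}{dr^2}\big\langle r^dx_2^p\big\rangle . \tag{A1}
$$

The diagonal component of the $p$-th Lovelock tensor along a unit vector is $-\tfrac12$ times $L_p$ of the curvature restricted to the orthogonal complement. Omitting the direction $t$ or $r$, or a direction $e$ of $\Sigma$, the same counting gives respectively

$$
\frac{n!}{(a-1)!\,r^n}\frac{d}{dr}\big\langle r^{d-1}x_2^p\big\rangle,\qquad
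\frac{(n-1)!}{(a-1)!\,r^{n-1}}\frac{d^2}{dr^2}\big\langle r^{d-1}x_2^p\big\rangle_e .
$$

The components mixing $t$, $r$ and $\Sigma$ vanish identically. Summing with the weights $\alpha_p$ gives (4).

## Appendix B: Regularization

By (A1), the bulk Euclidean action is $-\beta V[dG/dr]_{r_+}^r$, with $G=r^d\langle\mathcal L\rangle$. On shell,

$$\frac{dG}{dr}=\mu-f'r^n\langle\mathcal L'\rangle .$$

The bulk action is therefore $\beta Vf'r^n\langle\mathcal L'\rangle-S$.

The bulk Noether charge is $f'$ times the coefficient of $-f''$ in the Lagrangian density, integrated over $\Sigma$. It equals $Vf'r^n\langle\mathcal L'\rangle$. A boundary term $B$ adds $\int_\Sigma\sqrt h\,B$ to both $Q$ and $I/\beta$. Hence $I=\beta Q-S$.

For odd $d$, so that $n=2N+1$, the Kounterterm is [7,8]

$$
B=\frac{2\lambda}{n!}\int_0^1\!dt\int_0^t\!ds\;\delta^{a_1\dots a_n}_{b_1\dots b_n}\Big[K\big(\tfrac12\tilde R-t^2KK+s^2\delta\delta\big)^N\Big]^{b_1\dots b_n}_{a_1\dots a_n}.
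$$

Let $Z=z(b-t^2f)+s^2$. The time index is either absent, or on the first factor $K$, or on one of the other $N$ factors. Adding these three contributions,

$$
\int_\Sigma\sqrt h\,B=2\lambda Vr^n\int_0^1\!dt\int_0^t\!ds\,\Big\langle\Big(\frac fr+\frac{f'}2\Big)Z^N+\frac{2Nf}{r}\Big(s^2-\frac{t^2f'}{2r}\Big)Z^{N-1}\Big\rangle .
$$

The integrand equals $\frac{f'}2\partial_t(tZ^N)+\frac fr\partial_s(sZ^N)$. Integration gives

$$
\int_\Sigma\sqrt h\,B=\lambda Vf'r^n\langle H(y)\rangle+Q_0,\qquad H(y)=\int_0^1(y-1+s^2)^Nds,
$$

which extends the constant curvature formula of [8].

Thus (6) holds in all dimensions with $\Pi=\mathcal L'+\lambda H$. The prescription of [8] for $\lambda$, or for the Euler coupling, is $\Pi(0)=0$.

Integrating $\partial_s[s(y-1+s^2)^N]$ over $[0,1]$ gives $nH+2(1-y)H'=y^N$. Together with the derivative of (1), this yields

$$n\Pi+2(1-y)\Pi'=\Upsilon'+\lambda y^N .$$

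Comparing coefficients gives (8) and (9).

## Appendix C: Proof of the proposition

The polynomial $\mathcal P_{2j}$ will be written as an even moment of an operator that is nearly self-adjoint. The fermionic representation of $L_p$ is standard. The idea of controlling moments through small tensor contractions comes from the fourth moment theorem of Nualart and Peccati [14]. Normalize $|W|^2=1$.

### 1. Fermionic representation

Let $a_A,a_A^\dagger$, $A=1,\dots,2n$, be canonical fermion operators with vacuum $|0\rangle$. Let $\Omega$ be the matrix whose nonzero entries are $\Omega_{i,n+i}=-\Omega_{n+i,i}=1$. Set

$$\psi=a^\dagger+\Omega a,\qquad \chi=a^\dagger-\Omega a .$$

The $\psi_A$ anticommute, and $\psi^\dagger=\Omega\chi$. The Wick contraction of two of these fields is $\Omega_{AB}$ if the left one is $\psi$, and $-\Omega_{AB}$ if the left one is $\chi$.

Define a totally antisymmetric tensor $T$ by

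$$
\mathcal W(\psi)=\tfrac12W_{ijkl}\,\psi_i\psi_{n+k}\psi_j\psi_{n+l}=T_{ABCD}\,\psi_A\psi_B\psi_C\psi_D .
$$

Up to permutations, its nonzero components are $T_{i,j,n+k,n+l}=-W_{ijkl}/12$. Hence (17) gives

$$
|T|^2=\frac1{24},\qquad T_{ACDE}T_{BCDE}=\frac{\delta_{AB}}{48n}. \tag{C1}
$$

Regard $T$ as a linear map from $m$ indices to $4-m$ indices. Its operator norm is at most $1$, and *for odd $m$ it is at most $n^{-1/2}$*.

Since $W$ is traceless, $\mathcal W(\psi)$ and $\mathcal W(\chi)$ are normal ordered. The pair symmetry of $W$ makes $T$ invariant under $\Omega$, so $\mathcal W(\psi)^\dagger=\mathcal W(\chi)$.

By Wick's theorem, the vacuum expectation of $\psi_{i_1}\psi_{n+k_1}\cdots\psi_{i_m}\psi_{n+k_m}$ is $\delta^{i_1\dots i_m}_{k_1\dots k_m}$. Therefore $\langle0|\mathcal W(\psi)^p|0\rangle=L_p(W)$, and

$$
\mathcal P_{2j}(\zeta)=\langle0|\Phi^{2j}|0\rangle,\qquad \Phi=\zeta+\mathcal W(\psi).
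$$

### 2. Commutator estimates

Let $Y_0=\Phi-\Phi^\dagger$ and $Y_{i+1}=[Y_i,\Phi]$. These operators do not depend on $\zeta$. Norms of Fock space operators refer to their compressions to states with at most $8j$ particles. All implied constants are absolute.

A normal ordered monomial of degree $m$ has norm at most $(8j)^{m/2}$ times the operator norm of its kernel, viewed as a map from annihilated to created indices. This follows from the Cauchy-Schwarz inequality and $\sum\|a_{A_1}\cdots a_{A_l}v\|^2\leq(8j)^l\|v\|^2$. The operator norm of the kernel is in turn at most its Euclidean norm.

The operator $Y_0$ contains only terms with one or three annihilators. Thus $\|Y_0\|=O(j^2n^{-1/2})$.

For $i\geq1$, $-Y_i$ is the $i$-fold commutator of $\mathcal W(\chi)$ with $\mathcal W(\psi)$. Expand it in Wick diagrams with one $\chi$-vertex and $i$ labelled $\psi$-vertices. Moving a $\psi$-vertex past the $\chi$-vertex changes the sign once for each line joining them. Only the diagrams in which *every $\psi$-vertex is joined to the $\chi$-vertex by an odd number of lines* survive. In particular, $Y_i=0$ for $i\geq5$.

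To bound the Euclidean norm of a kernel, start from the $\chi$-vertex and attach the other vertices one at a time. By (C1), no step increases the norm, and a step that uses an odd number of lines gains a factor $n^{-1/2}$. The first step always gains this factor.

- For $i=1$, the degree is at most $6$.
- For $i=2$, if the two $\psi$-vertices are joined, the degree is at most $6$. Otherwise the degree is at most $8$ and both steps are odd.
- For $i=3,4$, the degree is at most $12$, and each $\psi$-vertex has exactly one line to the $\chi$-vertex. If two $\psi$-vertices share an even number of lines, attach them first; then the second step is odd. If no two do, the third step is odd.

The number of diagrams is bounded by an absolute constant. Hence

$$
\|Y_1\|=O\Big(\frac{j^3}{\sqrt n}\Big),\qquad \|Y_2\|=O\Big(\frac{j^3}{\sqrt n}+\frac{j^4}n\Big),\qquad \|Y_3\|,\|Y_4\|=O\Big(\frac{j^6}n\Big).
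$$

It follows that

$$
\sigma=\sum_{i=0}^4\frac{(2j)^{i+1}}{(i+1)!}\|Y_i\|=O\Big(\frac{j^6}{\sqrt n}+\frac{j^{11}}n\Big).
$$

Choose $C_0$ so that $n\geq C_0j^{12}$ implies $\sigma<\ln2$.

### 3. Positivity

Let $v_i=\Phi^i|0\rangle$. Then $\|v_0\|=1$ and $\|v_1\|^2=\zeta^2+1$. The identity

$$\|v_i\|^2=(v_{i-1},v_{i+1})-(v_{i-1},Y_0v_i)$$

gives

$$
\frac{\|v_{i+1}\|}{\|v_i\|}\geq\frac{\|v_i\|}{\|v_{i-1}\|}-\|Y_0\|\qquad(1\leq i<j).
$$

Since $j\|Y_0\|\leq\sigma/2<1/2$, all these ratios exceed $1/2$ by induction. Therefore

$$
v_j\neq0,\qquad \|v_{j-s}\|\leq2^s\|v_j\|. \tag{C2}
$$

Write $U(\tau)=e^{-\tau\Phi^\dagger}e^{\tau\Phi}=\sum_sU_s\tau^s$. It satisfies $U'=U\sum_iY_i\tau^i/i!$, that is,

$$U_0=1,\qquad (s+1)U_{s+1}=\sum_i\frac{U_{s-i}Y_i}{i!} .$$

Let $\hat U_s$ solve the same recursion with the compressed $Y_i$. Comparison with the scalar recursion gives

$$
\sum_{s\geq1}(2j)^s\|\hat U_s\|\leq e^\sigma-1 . \tag{C3}
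$$

Each $Y_i$ creates at most $4(i+1)$ particles. No intermediate state in $U_{2s}v_{j-s}$ then has more than $4(j+s)\leq8j$ particles, so $U_{2s}v_{j-s}=\hat U_{2s}v_{j-s}$.

Now use the Chebyshev identity

$$
\frac{\xi^{2j}+\eta^{2j}}2=\sum_{s=0}^jc_s\,(\xi\eta)^{j-s}\frac{(\eta-\xi)^{2s}}{(2s)!},\qquad c_s=\prod_{l=0}^{s-1}(j^2-l^2)\leq j^{2s},
$$

which is the expansion of $\cosh2jt$ in powers of $\sinh t$. Apply the linear substitution $\xi^m\eta^l\mapsto(\Phi^\dagger)^m\Phi^l$ and take the vacuum expectation. Since $\mathcal P_{2j}(\zeta)$ is real, (C2) and (C3) give

$$
\mathcal P_{2j}(\zeta)=\sum_{s=0}^jc_s\,(v_{j-s},U_{2s}v_{j-s})\geq(2-e^\sigma)\|v_j\|^2>0 .
$$

### 4. The case $j=2$

Let $\mathcal N$ be the number operator. Conjugation by $\mathrm i^{\mathcal N}$ sends $\psi$ to $\mathrm i\chi$, and hence $\Phi$ to $\Phi^\dagger$. If $v^{(m)}$ is the $m$-particle part of $v_2$, it follows that

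$$
\mathcal P_4=\|v^{(0)}\|^2-\|v^{(2)}\|^2+\|v^{(4)}\|^2-\|v^{(6)}\|^2+\|v^{(8)}\|^2 .
$$

Here $\|v^{(0)}\|=\zeta^2+1\geq1$.

By (C1), a contraction of two copies of $T$ along one or three lines has squared norm at most $2n/(48n)^2=1/(1152n)$. There are $16$ single and $96$ triple contractions, so

$$
\|v^{(6)}\|^2\leq\frac{16^2\cdot6!}{1152n}=\frac{160}n,\qquad \|v^{(2)}\|^2\leq\frac{96^2\cdot2!}{1152n}=\frac{16}n .
$$

Finally, let $T\circ_mT$ be the ordinary contraction over $m$ indices. Grouping the permutations of eight indices by the number exchanged between the two copies of $T$ gives

$$
\|v^{(8)}\|^2=(4!)^2\sum_{m=0}^4(-1)^m\binom4m^2|T\circ_mT|^2\geq2-\frac{16}n .
$$

Hence $\mathcal P_4\geq3-192/n$, which is positive for $n\geq65$. ∎
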